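# The Optimal Loss of Single-Sample Prophet Inequalities with Overbooking

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the $\ell$-out-of-$k$ prophet problem, a decision maker accepts at most $k$ of a sequence of independent awards and is paid for the best $\ell$ of them. Ezra, Feldman and Nehama showed that one sample from each distribution suffices for a competitive ratio of $1-\ell e^{-\Theta((k-\ell)^2/k)}$, and that no single-sample algorithm beats $1-e^{-O(k)}$.

We determine the exponent of the optimal loss for all $\ell\le k$. It is an explicit quantity $I=I(\ell,k)$: a single threshold has ratio $1-4e^{-I}$, and every single-sample algorithm loses at least $e^{-I}/\mathrm{poly}(k)$. When $k-\ell=O(k/\ln k)$ we find the optimal loss up to a constant factor. When $\sqrt k\ll k-\ell\ll k/\ln k$ we also find its leading constant, and the optimal ratio is
$$1-\Big(\frac{2}{\sqrt\pi}+o(1)\Big)\frac{e^{-I}}{k-\ell}.$$
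We show that this formula fails for $k/\ln k\ll k-\ell\ll k$. The negative results hold for all algorithms, including those that use the numerical values of the samples.

## 1 Introduction

Consider a seller with $\ell$ seats who may issue $k\ge\ell$ tickets. Buyers with independent values arrive one at a time, and each must be given or refused a ticket on arrival. At the end, the $\ell$ ticket holders with the highest values are seated. The seller knows only one past observation of each buyer's value. How much welfare must she lose against a prophet, who seats the best $\ell$ buyers?

Ezra, Feldman and Nehama [EFN18] introduced this problem. Their main theorem bounds the lost fraction by $4\ell e^{-(k-\ell)^2/(32k)}$, and they show that a loss of $2^{-2k-1}/(k+1)$ is unavoidable. The two bounds are exponentially far apart. When $k-\ell=o(k)$, even their exponents have different orders. This paper determines the exponent for all $\ell\le k$, and the leading constant when the overbooking is moderate.

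### 1.1 Our Model

An instance is a product distribution $D=D_1\times\dots\times D_n$ on nonnegative vectors, with finite means. A *single-sample algorithm* receives $n$ *samples* drawn from $D$. It then sees $n$ *awards*, drawn independently from $D$, one at a time, and irrevocably accepts at most $k$ of them.

Let ALG be the expected sum of the $\ell$ largest accepted awards, and OPT the expected sum of the $\ell$ largest awards. The *loss* of the algorithm is the supremum of $1-\mathrm{ALG}/\mathrm{OPT}$ over $n$ and $D$. We write $\varepsilon(\ell,k)$ for the infimum of the loss over all randomized single-sample algorithms, so the optimal competitive ratio is $1-\varepsilon(\ell,k)$.

Our algorithms tolerate an arrival order chosen after all samples and awards are drawn. Our negative results use a fixed, known order.

### 1.2 Our Results and Techniques

Put $d=k-\ell$ and
$$h(a,b)=a\ln\frac{2a}{a+b}+b\ln\frac{2b}{a+b}.$$
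Let $\tau^*$ be the unique point of $[\ell,k]$ with $h(\tau^*,\ell)=h(\tau^*,k)$. Denote this common value by $I$, and for $d>0$ let
$$\varepsilon_0=\frac{2}{\sqrt\pi}\cdot\frac{e^{-I}}{d}.$$
We write $a\ll b$ for $a=o(b)$.

**Theorem 1.1 [single-sample, optimal loss].**

(a) For all $1\le\ell\le k$, with an absolute implied constant,
$$\varepsilon(\ell,k)=\frac{e^{-I}}{d+\sqrt k}\,\exp\Big(\pm O\Big(1+\frac{d\ln k}{k}\Big)\Big).$$

(b) If $\sqrt k\ll d\ll k/\ln k$, then $\varepsilon(\ell,k)=(1+o(1))\,\varepsilon_0$.

(c) If $k/\ln k\ll d\ll k$, then $\varepsilon(\ell,k)=\varepsilon_0\exp(-\Theta(d\ln k/k))$.

Part (c) shows that the term $d\ln k/k$ in (a) cannot be removed. Table 1 compares the theorem with earlier bounds.

| Range | Earlier algorithms | Earlier impossibility | Optimal loss |
|---|---|---|---|
| $d=O(\sqrt k)$ | $O(k^{-1/2})$ | $\Omega(k^{-1/2})$ for $d=0$ | $\Theta(k^{-1/2})$ |
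| $\sqrt k\ll d\ll k/\ln k$ | $\min\{O(k^{-1/2}),\,4\ell e^{-d^2/32k}\}$ | $2^{-2k-1}/(k+1)$ | $(1+o(1))\varepsilon_0$ |
| $d=\Omega(k/\ln k)$ | $4\ell e^{-d^2/32k}$ | $2^{-2k-1}/(k+1)$ | $k^{\pm O(d/k)}e^{-I}/d$ |

*Table 1. Bounds on the loss. The earlier bounds are from [HKS07, AKW14, EFN18].*

For fixed $\ell$ we have $I\sim ck\ln2$, where $c=0.2938\ldots$ solves $(1+c)^{1+c}=2c^c$. The optimal loss is then $e^{-(0.2036\ldots+o(1))k}$. We do not determine the leading constant for $d=O(\sqrt k)$, or the exact power of $k$ in the last row of the table.

**Algorithms.** The threshold algorithm of [EFN18], with a different order statistic as its threshold, has loss at most $4e^{-I}\le4e^{-d^2/(8(k+\ell))}$ (Theorem 2.3). To get the leading constant, we reserve capacity for high awards at a rate slightly above one slot per sample (Theorem 2.4). A convexity argument reduces the analysis to a random walk with independent steps.

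**Negative results.** An algorithm may learn from the numerical values of the samples and of past awards. We construct a prior under which all this information is worth no more than a shift of $O(\log k)$ in the number of samples above the current award (Lemma 2.7). A ballot argument then gives the exponent (Theorem 2.8), and a potential function gives the leading constant (Theorem 2.9).

### 1.3 Related Work

For $\ell=k$ and known distributions, the optimal loss is $\Theta(k^{-1/2})$ [HKS07, Ala14]. Azar, Kleinberg and Weinberg [AKW14] proved $\varepsilon(k,k)=O(k^{-1/2})$, which we use when $d=O(\sqrt k)$. Our nested algorithm is a variant of their Rehearsal algorithm, which they also analyze through a correlated random walk. Rubinstein, Wang and Weinberg [RWW20] proved $\varepsilon(1,1)=1/2$. Nuti and Westbrook [NW24] found the asymptotically optimal static price from one sample for $\ell=k$.

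For $\ell=1$ and known distributions, work beginning with Assaf and Samuel-Cahn [AS00] has reduced the loss to $e^{-k/e+o(k)}$ [AGS02, EFN18, Har23, HHL24]. Theorem 1.1 shows that one sample cannot match this exponent. Molina et al. [MGLP24] study top-$\ell$ benchmarks for known identical distributions. We know of no earlier improvement of the single-sample exponent of [EFN18].

Several of our tools are borrowed. The symmetrization of samples and awards is standard [AKW14, EFN18, RWW20], and Lemma 2.2(b) is due to Nuti and Vondrák [NV23]. Hard instances with a Poisson number of nearly equal awards appear in [HHL24]. Gravin, Sun and Tang [GST23] study how to hide numerical information when the objective is ordinal. Our objective is cardinal, so the values must also stay polynomially separated. For this we adapt the binary tree mechanism of differential privacy [DNPR10, CSS11].

## 2 $\ell$-out-of-$k$ Prophet Inequalities

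### 2.1 Estimates

The function $h$ is convex, with gradient $(\ln\frac{2a}{a+b},\ln\frac{2b}{a+b})$. It satisfies
$$h(a,b)=\sum_{i\ge1}\frac{(a-b)^{2i}}{2i(2i-1)(a+b)^{2i-1}},\qquad \frac{(a-b)^2}{2(a+b)}\le h(a,b)\le\frac{(a-b)^2}{a+b}. \tag{1}$$
The series shows that $\tau^*\le(k+\ell)/2$. Applying (1) and Cauchy–Schwarz to $2I=h(\tau^*,\ell)+h(\tau^*,k)$ gives $I\ge d^2/(8(k+\ell))$. If $d>0$ and $\tau^*=\ell+ud$, then $\tau^*\ge uk$ and $d^2/(16k)\le I\le ud^2/k$. Hence $\tau^*\ge k/16$.

Let $B_j$ be the number of heads before the $j$-th tail of a fair coin, with $B_j=0$ for $j\le0$. For $j\ge1$ and $0<z<2$,
$$\mathbb E z^{B_j}=(2-z)^{-j},\qquad \frac{\Pr[B_j=y+1]}{\Pr[B_j=y]}=\frac{j+y}{2(y+1)}. \tag{2}$$
The Chernoff bound gives
$$\Pr[B_j\ge y]\le e^{-h(j,y)}\ \ (y\ge j),\qquad \Pr[B_j\le y]\le e^{-h(j,y)}\ \ (y\le j). \tag{3}$$
Stirling's formula gives
$$\Pr[B_j=y]\ge(j+y)^{-O(1)}e^{-h(j,y)},\qquad \Pr[B_j=y]\sim\frac{e^{-h(j,y)}}{\sqrt{4\pi j}}\quad\text{if } y\sim j\to\infty. \tag{4}$$

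A sequence of pairs $(\ell,k)$ is *moderate* if $\sqrt k\ll d\ll k$. For such a sequence define
$$\theta=\ln\frac{k+\tau^*}{2\tau^*},\qquad \chi=\theta\ln k,\qquad \tau_0=\tau^*-\frac{\ln(\theta\sqrt k)}{\theta}.$$
Write $\ell=\tau^*(1-a)$ and $k=\tau^*(1+b)$. By (1), the equation for $\tau^*$ gives $b=a+a^2/2+O(a^3)$. It follows that
$$\theta\sim\frac d{4k},\qquad I\sim\theta^2k\to\infty,\qquad \tau^*-\ell\sim k-\tau^*\sim2\theta k,$$
and that $\partial_1h(\tau^*,k)=-\theta$ and $\partial_1h(\tau^*,\ell)=\theta+O(\theta^3)$.

**Lemma 2.1.** Along a moderate sequence, let $j,m$ be integers with $0\le m=O((1+\chi)/\theta^2)$ and $x:=\theta(j+m-\tau_0)=O(\ln I)$. Up to factors $e^{o(1+\chi)}$:

- $\Pr[B_j=k-m]$ and $\theta\Pr[B_j>k-m]$ both equal $\varepsilon_0e^{x-\theta^2m}$;
- $\ell^{-1}\mathbb E(\ell-m-B_j)^+$ equals $\varepsilon_0e^{-x-\theta^2m}$.

*Proof.* Put $u=j+m-\tau^*=O(\ln I/\theta)=o(\sqrt k)$. Taylor expansion gives
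$$h(j+m,k)=I-\theta u+o(1),\qquad h(j+m,\ell)=I+\theta u+o(1+\chi).$$
We have $(\partial_1+\partial_2)h(a,b)=\ln(1-(\frac{a-b}{a+b})^2)$ and $m=o(k)$. So lowering both arguments by $m$ adds $(1+o(1))\theta^2m$ to each expression.

Since $e^{\theta u}=e^x/(\theta\sqrt k)$, (4) gives the claimed value of $\Pr[B_j=k-m]$. It also gives the value $\theta^2k\,\varepsilon_0e^{-x-\theta^2m}$ for $\Pr[B_j=\ell-m]$.

Move away from the mean, starting at either of these two points. By (2), the ratios of successive probabilities decrease, and they equal $1-(1+o(1))\theta$ during any initial $o(d)$ steps. As $1/\theta=o(d)$, summing the tails contributes the factors $(1+o(1))/\theta$ and $(1+o(1))/\theta^2$, respectively. ∎

### 2.2 Single-Threshold Algorithm

Our algorithms append $2k$ dummy coordinates of value zero and break ties by independent uniform labels. The *rank* of an award is the number of samples above it. Let $V_j$ be the number of awards of rank less than $j$.

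Sort the samples and awards together in decreasing order, and condition on the unordered pair of entries of every coordinate. Put $\xi_t=1$ if position $t$ holds an award, and $\xi_t=-1$ otherwise. The two signs of a pair are opposite, and different pairs are independent and uniform. Unless stated otherwise, probabilities in Sections 2.2 and 2.3 are conditional on the pairs.

Let $N_p$ and $A_p$ count the awards and the accepted awards among the first $p$ positions, and put
$$\mathrm{Def}_p=\min(\ell,N_p)-\min(\ell,A_p).$$
Let $p(v)$ be the number of entries exceeding $v$. Unconditionally,
$$\mathrm{OPT}-\mathrm{ALG}=\int_0^\infty\mathbb E\,\mathrm{Def}_{p(v)}\,dv,\qquad \mathrm{OPT}=\int_0^\infty\mathbb E\min(\ell,N_{p(v)})\,dv. \tag{5}$$
So it suffices to bound $\mathbb E\,\mathrm{Def}_p/\mathbb E\min(\ell,N_p)$ for every $p$. The denominator is $p/2$ for $p\le\ell$, and at least $\ell/2$ otherwise.

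**Lemma 2.2.**

(a) If $f$ is a nondecreasing function of the signs other than $\xi_t$, then $\mathbb E[f\xi_t]\le0$.

(b) For $z\ge1$ and $i\ge0$, a sum of $T$ of the signs is no more likely to be at least $z$ than a sum of $T+2i$ independent signs. In particular, $\Pr[V_j\ge y]\le\Pr[B_j\ge y]$ for $y\ge j$, and $\Pr[V_j\le y]\le\Pr[B_j\le y]$ for $y<j$.

*Proof.* For (a), condition on all other pairs. Then $f$ is a nondecreasing function of $-\xi_t$.

For (b), complete pairs cancel, which leaves a sum $S$ of independent signs. We may take $z$ to have the parity of $T$. Adding two independent signs changes $\Pr[S\ge z]$ by $\frac14(\Pr[S=z-2]-\Pr[S=z])\ge0$. Finally, $V_j\ge y$ says that the first $j+y-1$ signs sum to at least $y-j+1$. The lower tail is symmetric. ∎

The same cancellation shows that Hoeffding's inequality applies to sums of the signs.

**Algorithm (threshold).** Let $\tau=\lfloor\tau^*\rfloor$. Accept the first $k$ awards that exceed the $\tau$-th highest sample.

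**Theorem 2.3.** For all $1\le\ell\le k$, this algorithm has loss at most $4e^{-I}$.

*Proof.* By Lemma 2.2(b) and (3),
$$\Pr[V_\tau\ge k]\le\Pr[B_\tau\ge k]\le e^{-I},\qquad \Pr[V_\tau<\ell]\le\Pr[B_{\tau+1}\le\ell]\le e^{-I}.$$
The second comparison uses $i=1$. If $\ell\le V_\tau\le k$, then $\mathrm{Def}_p=0$. Thus $\mathbb E\,\mathrm{Def}_p\le2\ell e^{-I}$, which suffices for $p>\ell$.

Let $p\le\ell$. All awards in the first $p$ positions exceed the threshold. In any arrival order, $\mathrm{Def}_p$ is at most the number of them that have $k$ lower awards exceeding the threshold. If position $t$ holds such an award, then $\xi_t=1$ and the next $k+\tau-1$ positions hold at least $k$ awards. By Lemma 2.2, this has probability at most $\frac12\Pr[B_\tau\ge k]$. Hence $\mathbb E\,\mathrm{Def}_p\le e^{-I}p/2$. ∎

### 2.3 Algorithm with Nested Capacities

For an integer $1\le\tau<k$, let $\alpha=\frac{k-\tau}{k+\tau}$, and define $\kappa>1$ by $(1+\alpha)^\kappa(1-\alpha)=1$. Then
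$$(1+\alpha)^{k-\kappa\tau}=(1+\alpha)^k(1-\alpha)^\tau=e^{h(\tau,k)}, \tag{6}$$
so $\kappa\tau<k$. Call an award *eligible* if its rank is less than $\tau$.

**Algorithm ($\mathrm{NEST}^{\tau,k}$).** Accept an eligible award whenever this preserves the following constraints: for each $0\le j<\tau$, at most $k-\lfloor\kappa j\rfloor$ accepted awards have rank at least $j$.

**Theorem 2.4.** Along a moderate sequence, $\varepsilon(\ell,k)\le\varepsilon_0e^{o(1+\chi)}$. If also $\chi\ge1$, then $\varepsilon(\ell,k)=O(\varepsilon_0e^{-\chi/5})$.

We prove two lemmas first. In both, $\alpha\to0$. Put
$$\mu=\frac{\kappa-1}{\kappa+1}\sim\frac\alpha2,\qquad \rho=\sqrt{\frac{1+\alpha}{1-\alpha}}.$$
If $t$ signs have sum $S$, the product of their factors $1+\alpha\xi$ is $\rho^{S-\mu t}$.

**Lemma 2.5.** Let $S_0=0,S_1,\dots,S_P$ be the partial sums of $P$ consecutive signs, where $\alpha^2P\to\infty$. Let $\mathcal S$ be the event that $S_t\ge\lfloor\mu t\rfloor$ for all $t\le P$. Then
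$$\mathbb E[1_{\mathcal S}\,\rho^{S_P-\mu P}]\le(1+o(1))\alpha.$$

*Proof.* We begin with a comparison. Let $0=a_0\le\dots\le a_P$ be integers, and let $\phi$ be convex on $\mathbb Z$ and zero below $a_P$. We claim that $\mathbb E[\phi(S_P)1\{S_t\ge a_t\text{ for all }t\}]$ is largest when the signs are independent.

Set $f_P=\phi$. Let $f_{t-1}(z)=\frac12(f_t(z+1)+f_t(z-1))$ for $z\ge a_{t-1}$, and $f_{t-1}(z)=0$ otherwise. By induction, each $f_t$ is convex, and hence nondecreasing. Indeed, with $a=a_{t-1}$, the function $f_{t-1}$ differs from the convex untruncated average only at $a-1$. Its second differences at $a-2$ and $a-1$ are clearly nonnegative, and the one at $a$ is
$$\tfrac12\big(f_t(a+2)+f_t(a)\big)-f_t(a+1)\ge0.$$
Now consider the process $f_t(S_t)1\{S_u\ge a_u\text{ for all }u\le t\}$. Its $t$-th increment is the $t$-th sign times
$$\tfrac12\big(f_t(S_{t-1}+1)-f_t(S_{t-1}-1)\big)\,1\{S_u\ge a_u\text{ for all }u<t\}.$$
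This coefficient is nondecreasing in the earlier signs. By Lemma 2.2(a), the final expectation is at most $f_0(0)$, its value for independent signs. This proves the claim.

Take first $a_t=0$ and $\phi(z)=(z+1)^+$, for which $f_0(0)=1$. Since $S_P+1\ge\mu P$ on $\mathcal S$, we get $\Pr[\mathcal S]\le1/(\mu P)=o(\alpha)$.

It therefore suffices to bound $\mathbb E[1_{\mathcal S}\phi(S_P)]$ for $\phi(z)=(\rho^{z-\mu P}-\rho^{-1})^+$. By the claim, we may assume independent signs. Let $\sigma$ be the first time with $S_\sigma<\lfloor\mu\sigma\rfloor$. Then $0\le\mu\sigma-1-S_\sigma\le\min(\mu\sigma,2)$. Stopping the martingale $\rho^{S_t-\mu t}$ at $\min(\sigma,P)$ gives
$$\mathbb E[1_{\mathcal S}\phi(S_P)]\le(\ln\rho)\big(1+\mathbb E\min(\mu\sigma,2)\big).$$
Here $\ln\rho\sim\alpha$. The last expectation tends to zero, because $\sigma$ is at most the hitting time of $-1$. ∎

**Lemma 2.6.** Suppose $\sqrt k\ll k-\tau\ll k$, and put $q=\Pr[B_\tau=k]$. Let $R_p$ be the number of eligible awards in the first $p$ positions that $\mathrm{NEST}^{\tau,k}$ rejects. Uniformly in $p$, the pairing and the arrival order,
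$$\mathbb ER_p\le(1+o(1))\,qp/2\qquad\text{and}\qquad\mathbb ER_p=o(qk).$$

*Proof.* The nested constraints define a matroid, and the algorithm accepts a basis of the eligible awards. In increasing order it accepts as many awards after position $p$ as the matroid allows. So increasing order maximizes every $R_p$, and we assume this order. An eligible award of rank $r$ is then rejected exactly when $k-\lfloor\kappa r\rfloor$ lower awards have been accepted.

Write $h=h(\tau,k)\sim\alpha^2k$, so that $q\sim e^{-h}/\sqrt{4\pi k}$. Fix a small $\delta>0$ and let $P=\lfloor\delta k\rfloor$. We prove two statements:

1. Each position $p\le P$ holds a rejected award with probability at most $(\frac12+O(\delta)+o(1))q$.
2. The expected number of rejected eligible awards after position $P$ is $o(qk)$.

The lemma follows by letting $\delta\to0$ slowly.

*Statement 1.* Let $r$ be the number of samples before position $p$, and set
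$$T=k+\tau-r-\lfloor\kappa r\rfloor\in[k+\tau-3P,\ k+\tau],\qquad \Pi_t=\prod_{u=p+1}^{p+t}(1+\alpha\xi_u).$$
Suppose position $p$ holds a rejected award. For $i\le P$, the constraint at rank $r+i$ shows that at least $\lfloor\kappa(r+i)\rfloor-\lfloor\kappa r\rfloor\ge\lfloor\kappa i\rfloor$ awards lie between $p$ and the $i$-th sample after it. Thus, if the first $t\le P$ positions after $p$ contain $i$ samples, then $t-i>\kappa i-1$. This gives $t-2i>\mu t-1$, so the event $\mathcal S$ of Lemma 2.5 holds for the signs after $p$.

Moreover, the $T$ positions after $p$ contain at least $k-\lfloor\kappa r\rfloor$ awards. By (6), $\Pi_T\ge e^h$.

Let $J$ be the set of positions from $p+P+1$ to $p+k+\tau-3P$, and suppose that it contains $w$ complete pairs. We claim that
$$\mathbb E[1\{\xi_p=1\}1_{\mathcal S}\Pi_T]\le\big(\tfrac12+o(1)\big)\alpha(1-\alpha^2)^w. \tag{7}$$
These pairs contribute the constant factor $(1-\alpha^2)^w$. Let $\Pi'_t$ be the product without them. For every remaining step $t>P$, the coefficient $1\{\xi_p=1\}1_{\mathcal S}1\{t\le T\}\Pi'_{t-1}$ is nondecreasing in the earlier signs. By Lemma 2.2(a), replacing $\Pi'_T$ by $\Pi_P$ cannot lower the expectation. The same lemma lets us replace $1\{\xi_p=1\}$ by $\frac12$. Lemma 2.5 now gives (7).

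If $w>\delta k$, Markov's inequality bounds the rejection probability by $\alpha e^{-\delta\alpha^2k}e^{-h}=o(q)$.

Otherwise, let $J'$ consist of the positions of $J$ whose partners lie beyond $p+k+\tau$. Then
$$|J'|\ge k+\tau-9P-2w\ge(2-O(\delta))k.$$
Condition on all other signs up to position $p+k+\tau$. This determines $\xi_p$, $T$ and $1_{\mathcal S}$, and it leaves the signs in $J'$ independent.

Tilt these signs to have mean $\alpha$, and write $\widetilde{\mathbb E}$ for the tilted expectation. The possible values of $\Pi_T$ form a geometric progression of ratio $\rho^2$. Each has tilted probability at most $(1+O(\delta)+o(1))/\sqrt{\pi k}$. Conditionally, therefore,
$$\Pr[\Pi_T\ge e^h]=\mathbb E[\Pi_T]\cdot\widetilde{\mathbb E}\big[\Pi_T^{-1}1\{\Pi_T\ge e^h\}\big]\le\mathbb E[\Pi_T]\,\frac{(1+O(\delta)+o(1))e^{-h}}{(1-\rho^{-2})\sqrt{\pi k}}.$$
Since $1-\rho^{-2}\sim2\alpha$, combining this with (7) proves Statement 1.

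*Statement 2.* Let $R$ be the number of rejections in question. We use the larger tilt $\gamma=(1+\delta^2)\alpha$, and put $\omega=(1+\gamma)^\kappa(1-\gamma)$. Taylor expansion gives, for large $k$,
$$\omega\le e^{-\delta^2\alpha^2},\qquad (1+\gamma)^k(1-\gamma)^\tau\ge e^{h-2\delta^4\alpha^2k}. \tag{8}$$
Let $r_t$ and $a_t$ count the samples and the awards in positions $P+1,\dots,t$. Define
$$U_t=\max_{P\le s\le t}\ \omega^{r_s}\prod_{s<u\le t}(1+\gamma\xi_u),\qquad Q_t=\max_{P\le s\le t}(\kappa r_s-a_s).$$
Then $U_t=(1+\gamma)^{Q_t}\prod_{P<u\le t}(1+\gamma\xi_u)$. Whenever $Q_t$ increases, $U_t=\omega^{r_t}\le1$. Hence
$$U_t\le(1+\gamma\xi_t)U_{t-1}+\gamma(Q_t-Q_{t-1}).$$
Let $T'$ be the position of the $\tau$-th sample, capped at $4k$. The function $1\{t\le T'\}U_{t-1}$ is nondecreasing in the earlier signs, so $\mathbb EU_{T'}\le1+\gamma\,\mathbb EQ_{4k}$.

Split the signs into the first and the second members of their pairs. Each class consists of independent signs. By Doob's inequality, the largest absolute partial sum up to $4k$ has mean $O(\sqrt k)$. Thus $\mathbb EQ_{4k}=O(\alpha k)$ and $\mathbb EU_{T'}=O(\alpha^2k)$.

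Except with probability $e^{-\Omega(\delta k)}$, the first $P$ positions contain $r'\ge P/3$ samples and the first $4k$ contain at least $\tau$. The exception contributes $e^{-\Omega(\delta k)}=o(q)$ to $\mathbb ER$, by Cauchy–Schwarz and $\mathbb ER^2\le\mathbb EV_\tau^2=O(k^2)$.

Outside the exception, suppose $R\ge1$. Let the highest of these rejected awards have position $s+1$ and rank $r=r'+r_s$. Positions $s+1,\dots,T'$ hold $k-\lfloor\kappa r\rfloor+R$ awards and $\tau-r$ samples. By (8), for small $\delta$,
$$U_{T'}\ge\omega^{-r'}(1+\gamma)^{k+R}(1-\gamma)^\tau\ge\gamma R\,e^{h+\delta^3\alpha^2k/4}.$$
Therefore $\mathbb ER\le O(\alpha k)e^{-h-\delta^3\alpha^2k/4}+o(q)=o(qk)$. ∎

*Proof of Theorem 2.4.* For the first bound, run $\mathrm{NEST}^{\tau,k}$ with $\tau=\lfloor\tau_0\rfloor$. By Lemmas 2.1 and 2.2(b), both $q$ and $\mathbb E(\ell-V_\tau)^+/\ell$ are at most $\varepsilon_0e^{o(1+\chi)}$. We have
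$$\mathrm{Def}_p\le R_p+(\ell-V_\tau)^+\,1\{\text{the first $p$ positions hold at least $\tau$ samples}\}.$$
For $p\le\ell$ the second term vanishes, and Lemma 2.6 gives the bound. For $p>\ell$ the first term has mean $o(q\ell)$.

To handle the second term, fix $\delta>0$. If $p\le(2-\delta)\ell$, it has mean $e^{-\Omega(\delta^2k)}=o(\varepsilon_0)$. For larger $p$ we have $\mathbb E\min(\ell,N_p)\ge(1-\delta)\ell$. Letting $\delta\to0$ proves the first bound.

Now suppose $\chi\ge1$. Put $m=\lceil\ln k/(4\theta)\rceil$ and $\tau=\lfloor\tau_0\rfloor-m$. Then $\ln k\ll m=O(\ln^2k)$ and $\theta^2m\sim\chi/4$. Run $\mathrm{NEST}^{\tau,k-m}$, and also accept the first $m$ awards whose ranks lie in $[\tau,\tau+2m)$.

Let $\varepsilon_1=\varepsilon_0e^{-\chi/5}$, which is $\varepsilon_0k^{-o(1)}$. By Lemmas 2.1 and 2.6, the rejected eligible awards cause a loss of $O(\varepsilon_1)$. It remains to bound the shortfall $\Psi_p$ that would occur if all eligible awards were accepted. Lemmas 2.1 and 2.2(b) give
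$$\mathbb E(\ell-m-V_\tau)^++\mathbb E(\ell-V_{\tau+2m})^+=O(\ell\varepsilon_1),\qquad \mathbb E(\ell-V_\tau)^+\le\ell\varepsilon_0k^{1/4+o(1)}. \tag{9}$$
Fix a level $v$ in (5), and let $p=p(v)$ and $p_1=\tau+\ell$. There are three cases.

- **$p\le p_1-10m$.** Then $\Psi_p\le(p-\tau-V_\tau)^+\le(\ell-m-V_\tau)^+$.

- **$p\ge p_1+10m$.** We may assume $V_\tau<\ell$, since otherwise $\Psi_p=0$. If the $10m$ positions after $p_1$ hold at least $2m$ samples, all accepted awards lie in the first $p$ positions. Then $\Psi_p\le(\ell-m-V_\tau)^++(\ell-V_{\tau+2m})^+$.

  These positions hold fewer samples with probability $e^{-\Omega(m)}$. Conditioning on their signs fixes at most $10m$ of the first $p_1$ signs. The Chernoff bound, whose parameter is $O(\theta)$, then gives $V_\tau<\ell$ conditional probability at most $e^{-h(\tau,\ell)+O(\theta m)}\le k^{O(1)}e^{-I}$. As $m\gg\ln k$, this exception is negligible.

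- **$|p-p_1|<10m$.** Here we use the randomness of $p(v)$, which is a sum of independent Bernoulli variables. If its variance is at least $k/10$, this case has probability $O(m/\sqrt k)$. Since $\Psi_p\le(\ell-V_\tau)^+$, by (9) it contributes at most $\ell\varepsilon_0k^{-1/4+o(1)}$.

  Suppose the variance is smaller. For $\Psi_p>0$, the samples above $v$ must outnumber the awards above $v$ by at least $2\tau-p\sim2\theta k$. This difference is centered and has the same variance as $p(v)$. Bernstein's inequality bounds the probability by $e^{-(20-o(1))I}$, which is negligible because $I\gg\ln k$.

So $\mathbb E\Psi_{p(v)}=O(\ell\varepsilon_1)$ unconditionally. This suffices when $\mathbb EN_{p(v)}\ge\ell/2$, since then $\mathbb E\min(\ell,N_{p(v)})=\Omega(\ell)$.

Otherwise, note that $\Psi_{p(v)}\le\min(\ell,N_{p(v)})$, and that $\Psi_{p(v)}=0$ unless at least $\tau$ samples exceed $v$. That event is independent of $N_{p(v)}$ and has probability $e^{-\Omega(k)}$. The second bound now follows from (5). ∎

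### 2.4 Hard Instances and the Optimal Exponent

**Cell instances.** Awards arrive in cells $c=0,1,2,\dots$, with known values $1=v_0\le v_1\le\cdots$. Cell $0$ holds exactly $\ell$ awards. For $c\ge1$, the numbers of samples and of awards in cell $c$ are independent Poisson variables of mean $\lambda_c$. The algorithm knows all the sample counts. On reaching cell $c$, it sees its $n_c$ awards and rejects $R_c$ of them. From now on $R_c$ has this meaning.

Put $v_{-1}=0$, and let subscripts such as $\ge c$ denote sums over cells. The prophet's advantage is
$$\mathrm{Reg}=\sum_{c\ge0}(v_c-v_{c-1})\big[\min(\ell,n_{\ge c})-\min(\ell,n_{\ge c}-R_{\ge c})\big]. \tag{10}$$
Every bracket is nonnegative, and the $c$-th equals $R_{\ge c}$ when $n_{\ge c}\le\ell$.

A bound $\mathbb E\,\mathrm{Reg}\ge\eta\,\mathbb E\,\mathrm{OPT}$ for all algorithms, under a prior on the $\lambda_c$, implies $\varepsilon(\ell,k)\ge\eta$. To see this, give each Poisson cell $n'$ coordinates and throw its points into them uniformly at random. A coordinate equals $v_c$ if it receives a point, and zero otherwise. Given the intensities, this is a product distribution, and any single-sample algorithm for it can be simulated on the cells. Its OPT converges to that of the cells as $n'\to\infty$.

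**The prior.** Fix $\delta\le1/4$ and a power of two $M$. All variables $g$ below are independent, with density proportional to $e^{-|g|/\delta^2}$. The *bulk* consists of the cells $1,\dots,M$, with
$$v_c=1+\frac{\delta c}M,\qquad \lambda_c=20kM^{-3/4}\exp\Big(\sum_{J\ni c}g_J\Big).$$
Here $J$ ranges over the dyadic intervals of $\{1,\dots,M\}$. Since $\mathbb Ee^{\pm8g}\le4/3$, with probability at least $1-3M^{-1/2}$ every bulk cell satisfies
$$20k/M\le\lambda_c\le20k/\sqrt M. \tag{11}$$
After the bulk come $K\ge0$ *head* cells. The intensity of each is a constant times $e^g$, with its own $g$. Put
$$L=\lceil\delta^{-2}(1+\log_2M+K)\rceil.$$

Let $j_c$ be the number of samples in the cells after $c$. Let $\mathcal F_c$ be generated by all sample counts, by $n_0,\dots,n_c$, and by the algorithm's coins.

**Lemma 2.7.** The probabilities $\pi(y)=\Pr[n_{>c}=y\mid\mathcal F_c]$ satisfy
$$|2(y+1)\pi(y+1)-(j_c+y)\pi(y)|\le L\pi(y)\qquad(y\ge0). \tag{12}$$
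Hence, given $\mathcal F_c$, the count $n_{>c}$ lies stochastically between $B_{j_c-L}$ and $B_{j_c+L}$.

*Proof.* The statement is trivial for the last cell. Otherwise, partition the cells after $c$ into at most $\delta^2L$ dyadic intervals and head cells. Condition further on the differences among their variables $g$, and on all the other variables $g$.

One real parameter remains. It scales all intensities after $c$ by a common factor and leaves the others unchanged. We take it to be $z=\ln\lambda_{>c}$. Its prior density $f$ satisfies $|(\ln f)'|\le L$, and the likelihood of the observations is proportional to $\exp(j_cz-e^z)$. Thus
$$\pi(y)\propto\frac1{y!}\int f(z)\exp\big((j_c+y)z-2e^z\big)\,dz.$$
Integration by parts gives (12). These inequalities are linear in $\pi$, so they survive averaging over the extra conditioning.

Comparing (12) with (2) gives likelihood-ratio order, and hence stochastic order. ∎

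We use one more fact about Poisson cells. Order the points of each cell at random, and list all points from the last cell downward. The labels "award" and "sample" are then independent fair coins, independent of the cell totals. We extend the list by further fair coins when needed.

**Theorem 2.8.** For all $1\le\ell\le k$, $\varepsilon(\ell,k)\ge(2k)^{-O(1)}e^{-I}$.

*Proof.* Since $\varepsilon$ is nonincreasing in $k$, we may assume that $k$ is large. Take $\delta=1/4$, $K=0$ and $k^6\le M<2k^6$. Then $L=O(\ln k)$ and $\mathrm{OPT}\le2\ell$. Let $\tau=\lfloor\tau^*\rfloor\ge k/32$.

Let $\mathcal G$ be the event that there are at least $k+\tau+1$ points, and that each of the top $k+\tau+1$ is alone in its cell. View the points as a Poisson process of rate two, in which cell $c$ has length $\lambda_c$. Under (11), the total length is at least $20k$, and a given gap is shorter than the longest cell with probability at most $40/k^2$. So $\Pr[\mathcal G]\ge1/2$.

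Let $\mathcal E$ be the event that the first $k+\tau+1$ labels contain exactly $k+1$ awards, and that every prefix of them has at least $(k+1)/\tau$ times as many awards as samples. Every arrangement with these counts has a cyclic shift that satisfies the prefix condition. By (4) and independence,
$$\Pr[\mathcal E\cap\mathcal G]\ge k^{-O(1)}e^{-I}.$$

On $\mathcal E\cap\mathcal G$, one of these $k+1$ awards is rejected. Its cell satisfies $n_{>c}\ge kj_c/\tau$, as well as the $\mathcal F_c$-measurable event $\mathcal R_c=\{n_c=R_c=1,\ j_c\le\tau\}$. Put
$$f_1(j)=\Pr[B_{j+L}\ge kj/\tau],\qquad f_2(j)=\Pr[B_{j+L}<\ell].$$
Lemma 2.7 and (10) give
$$\Pr[\mathcal E\cap\mathcal G]\le\sum_{c\ge1}\mathbb E[1_{\mathcal R_c}f_1(j_c)],\qquad \mathbb E\,\mathrm{Reg}\ge\frac1{4M}\sum_{c\ge1}\mathbb E[1_{\mathcal R_c}f_2(j_c)].$$

It remains to show that $f_1(j)\le k^{O(1)}f_2(j)$ for $0\le j\le\tau$. The Chernoff bound with $z=2k/(k+\tau)$ in (2) gives
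$$f_1(j)\le32^L\,e^{-(j/\tau)h(\tau,k)}.$$
On the other side, $f_2(j)\ge2^{-L}\Pr[B_j<\ell]$. This last probability is at least $1/2$ for $j\le\ell$. For $\ell<j\le\tau$ it is at least $k^{-O(1)}e^{-h(j,\ell)}$, by (2) and (4). In that range, convexity and $\tau\le\tau^*$ give
$$h(j,\ell)\le\frac{j-\ell}{\tau-\ell}\,h(\tau,\ell)\le\frac j\tau\,h(\tau,k).$$
This completes the comparison. ∎

### 2.5 The Optimal Constant

In this section $A\gtrsim A'$ means that $A\ge e^{-O(1+\chi)}A'$, and that $A\ge(1-o(1))A'$ if $\chi\to0$. Implied constants may depend on a small fixed $\delta$, except in terms written $O(\delta)$.

**Theorem 2.9.** Along a moderate sequence, $\varepsilon(\ell,k)\gtrsim\varepsilon_0$.

The instance forces a choice near the beginning. An algorithm that accepts few early awards risks ending with fewer than $\ell$. One that accepts many risks having to reject valuable awards in the head.

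**The instance.** Let $X_s$ be a centered normal variable of variance $2s$, with density $\varphi_s$. Define
$$W(s)=\max_z\Big(\varphi_s(z)-\tfrac12\Pr[X_s>z]\Big)=\frac{e^{-s/4}}{\sqrt{4\pi s}}-\tfrac12\Pr[X_s>s].$$
The maximum is attained at $z=s$, and $W'(s)=-\varphi_s(s)/(2s)<0$. Both $\varphi_s(s)$ and $\Pr[X_s>s]$ integrate to $1$ over $s>0$, so $\int_0^\infty W=\frac12$. Put
$$\overline W(s)=\min\{1/\delta,\ W(s)+\delta e^{-s/200}\},\qquad \overline W(0)=1/\delta.$$

Take $I^5\le M<2I^5$ and $K=\lceil2000\,\delta^{-2}\ln I\rceil$, so that $L=O(\ln I)$. Each head cell has intensity $\delta^2\theta^{-2}e^g$. The head cell that has $i$ cells after it has value
$$v_c=1+\delta+2\theta^2\ell\,\overline W\big((1-\delta)\delta^2i\big).$$
The prophet earns at most $(1+\delta)\ell$ plus the total excess of the head awards over $1+\delta$. Bounding a Riemann sum of the nonincreasing function $\overline W$ gives
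$$\mathbb E\,\mathrm{OPT}\le(2+O(\delta))\ell. \tag{13}$$

**The potential.** Let $H=\lceil\delta/\theta\rceil$. For integers $z$, put
$$F_0(z)=1\{z\ge1\}-\tfrac\theta2(z-1)^+,\qquad F(z)=\frac1H\sum_{i=0}^{H-1}F_0(z-i).$$
Write $\nabla F(z)=F(z+1)-F(z)$. Then $F(z)=0$ for $z\le0$, and $\nabla F(z)\le\frac\theta\delta1\{z\ge0\}$. Also $F(z')-F(z)\le1$ whenever $z'\ge z$.

**Lemma 2.10.** Let $s=\theta^2j_c$. Uniformly in $c$ and in the integer $a$, the quantity $\beta=\mathbb E[\nabla F(a+n_{>c})\mid\mathcal F_c]$ satisfies
$$\beta\le e^{O(1+\chi)}\theta e^{-s/100}\qquad\text{and}\qquad\beta\lesssim\theta\,\overline W(s).$$

*Proof.* Write $j=j_c$. The quantity $\beta$ is the average of $\pi(z)-\frac\theta2\sum_{y>z}\pi(y)$ over $H$ consecutive integers $z$. In particular $\beta\le\theta/\delta$.

Suppose $s\ge s_0:=1000+100\theta(L+2)$. By (12), $\pi(y+1)\ge(1-0.3\theta)\pi(y)$ for $y\le(1+\theta/2)j$. Summing over $\lfloor\theta j/4\rfloor\ge\lfloor250/\theta\rfloor$ steps shows that every term with $z\le(1+\theta/4)j$ is nonpositive. By Lemma 2.7, (3) and (1),
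$$\beta\le\frac\theta\delta\Pr[B_{j+L}>(1+\theta/4)j]\le\frac\theta\delta e^{-s/100}.$$
Since $s_0=O(1+\chi)$, the first bound follows for all $s$. So does the second, up to a factor $e^{O(1+\chi)}$.

Now let $\chi\to0$. Then $s_0$ is bounded, so $\beta\le\theta\overline W(s)$ for all $s$ above some constant. The same holds for all $s$ below some positive constant, where $\overline W=1/\delta$.

In the remaining compact range, we have $\theta L\to0$. By Lemma 2.7 and the central limit theorem, the conditional distribution function of $\theta(n_{>c}-j)$ is uniformly within $o(1)$ of that of $X_s$. So $\beta/\theta$ is within $o(1)$ of an average of $\varphi_s(z)-\frac12\Pr[X_s>z]$ over an interval of length $\delta$. Hence $\beta\le\theta(W(s)+o(1))$. ∎

*Proof of Theorem 2.9.* Put
$$\Delta=\frac1{\theta^2I}+\frac{C\ln k}{\theta},$$
where $C$ is a large absolute constant. Then
$$\ln k\ll\Delta\ll k,\qquad L=o(\Delta),\qquad k/\sqrt M=o(\Delta),\qquad \theta^2\Delta=O(\chi)+o(1).$$
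Call a quantity *negligible* if it is $e^{-I}k^{-\omega(1)}$.

Let $\mathcal G$ be the following event, which depends only on the samples:

- for each $i\le K$, the last $i$ cells hold $(1\pm\delta)i\delta^2/\theta^2$ samples;
- no bulk cell holds more than $\Delta/1000$ samples;
- the bulk holds at least $k$ samples.

Divided by $\delta^2/\theta^2$, the head counts are i.i.d., and their mean distance from $1$ is $O(\delta^2)+o(1)$. By the maximal inequality for averages, the first condition fails with probability $O(\delta)+o(1)$. The other two fail with probability $o(1)$, by (11) and Poisson tail bounds. We work on $\mathcal G$ from now on.

Let $c_0$ be the first cell with $j_c\le\tau_0-\Delta$, and write $j=j_{c_0}$. The head holds $o(k)$ samples, so $c_0$ is a bulk cell and $j\ge\tau_0-2\Delta$.

Let $m'$ be the number of awards accepted up to and including cell $c_0$. Let $m$ be the integer nearest to $m'$ for which
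$$x:=\theta(j+m-\tau_0)\in[-1,1].$$
Then $H\le m\le3\Delta$ and $j+m\le\tau^*$.

*Few early acceptances.* Suppose $m'\le m$. By Lemmas 2.7 and 2.1, the term $c=0$ of (10) has expectation, given $\mathcal F_{c_0}$, at least
$$\mathbb E(\ell-m-B_{j+L})^+\gtrsim\ell\varepsilon_0e^{-x}. \tag{14}$$

*Many early acceptances.* Suppose $m'\ge m$. For $c\ge c_0$, put
$$Z_c=m-k+n_{>c_0}-\sum_{c_0<c'\le c}R_{c'}.$$
The algorithm accepts at most $k$ awards, so the last $Z_c$ is nonpositive. Hence
$$2\theta\ell\,F(Z_{c_0})=\sum_{c>c_0}Y_c,\qquad Y_c:=2\theta\ell\,[F(Z_c+R_c)-F(Z_c)]. \tag{15}$$

We first bound the left side from below. At cell $c_0$, (12) gives $\pi(y+1)\le(1-(1-o(1))\theta)\pi(y)$ for $y\ge k-m$. For such $y$, it follows that
$$\mathbb E[F_0(n_{>c_0}-y)\mid\mathcal F_{c_0}]\ge\big(\tfrac12-o(1)\big)\Pr[n_{>c_0}>y\mid\mathcal F_{c_0}].$$
Lemmas 2.7 and 2.1 now give
$$2\theta\ell\,\mathbb E[F(Z_{c_0})\mid\mathcal F_{c_0}]\ge(1-o(1))\,\theta\ell\Pr[B_{j-L}>k-m+H]\gtrsim\ell\varepsilon_0e^{x-\delta}. \tag{16}$$

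Next we charge the right side of (15) to the terms $c\ge1$ of (10). Write $n'_c=n_{c_0+1}+\dots+n_c$. Each $Y_c$ is a sum of $R_c$ terms $2\theta\ell\,\nabla F(a+n_{>c})$, where $a$ is $\mathcal F_c$-measurable and $a<m-k+n'_c$. Call a bulk cell $c>c_0$ *typical* if
$$n_c\le\Delta/100\qquad\text{and}\qquad n'_c\le1.01(j-j_c)+\Delta/100.$$
This property is $\mathcal F_c$-measurable. We treat three kinds of cells.

**Head cells.** By Lemma 2.10 and the definition of $\mathcal G$,
$$\mathbb E[Y_c\mid\mathcal F_c]\lesssim(v_c-1-\delta)R_c.$$
If the head holds at most $\ell$ awards, the right sides add up to exactly the head terms of (10). By Lemma 2.7 and (3), the other outcomes contribute $e^{-\Omega(k)}$ in expectation, which is negligible.

**Typical bulk cells.** Given $\mathcal F_c$, the $c$-th term of (10) has expectation at least
$$\frac\delta M\,R_c\,\Pr[B_{j_c+L}\le\ell-n_c]. \tag{17}$$
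We show that $\mathbb E[Y_c\mid\mathcal F_c]\lesssim(17)$.

If $j_c+L\le\ell-n_c$, the probability in (17) is at least $1/2$. The head samples alone give $\theta^2j_c\ge1000\ln I$. By Lemma 2.10, $\mathbb E[Y_c\mid\mathcal F_c]\le e^{O(1+\chi)}I^{-9}R_c$. This suffices, because $M<2I^5$.

Otherwise, put $u=\tau^*-j_c\ge\Delta$. We have $L,n_c\le u/100$, so $0.98u<\tau^*-\ell$. We also have $m+n'_c\le1.02u$.

Within distance $O(d)$ of $(k,k)$, the function $h(a,b)-(a-b)^2/(4k)$ is $O(\theta^2)$-Lipschitz, by the formula for the gradient. The two relevant gaps satisfy
$$0<(j_c+L)-(\ell-n_c)\le\tau^*-\ell-0.98u,$$
$$(k-1.02u)-(j_c+L)\ge k-\tau^*-0.03u>0.$$
Since $\tau^*-\ell\sim k-\tau^*\sim2\theta k$, we obtain
$$h(j_c+L,\ell-n_c)\le I-0.4\theta u,\qquad h(j_c+L,k-1.02u)\ge I-0.1\theta u.$$
By (4), the quantity (17) is at least $k^{-O(1)}e^{-I+0.4\theta u}R_c$. By (3) and the bound $\nabla F(z)\le\frac\theta\delta1\{z\ge0\}$,
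$$\mathbb E[Y_c\mid\mathcal F_c]\le k^{O(1)}e^{-I+0.1\theta u}R_c.$$
These powers of $k$ are absolute, and $\theta u\ge C\ln k$. So a large enough $C$ gives the comparison.

**Atypical bulk cells.** Always $Y_c\le2\theta\ell\,1\{Z_{c_0}\ge1\}$, and there are $k^{O(1)}$ cells. It therefore suffices to show that, with only negligible probability, $Z_{c_0}\ge1$ and some cell is atypical.

Let $\tau=\lfloor\tau^*\rfloor$. For $0\le i<\tau$, let $G_i$ count the awards preceded by exactly $i$ samples in the list of labels. Unconditionally, the $G_i$ are independent copies of $B_1$. On $\mathcal G$, the event in question implies both
$$\sum_iG_i\ge k-3\Delta\qquad\text{and}\qquad\sum_{i\in J}G_i>1.01|J|+\Delta/200\ \text{ for some interval }J.$$
Tilt their law by $(1+\alpha)^{\sum_iG_i}$, with $\alpha=\frac{k-\tau}{k+\tau}\sim\theta$. The tilted variables are independent and geometric, with mean $1+o(1)$. So the second event has tilted probability at most $k^2e^{-\Omega(\Delta)}$. By (2) and (6), the two events hold together with probability at most
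$$e^{-h(\tau,k)+3\alpha\Delta}\,k^2e^{-\Omega(\Delta)}.$$
This is negligible, since $h(\tau,k)\ge I$, $\alpha\to0$ and $\Delta\gg\ln k$.

*Conclusion.* The two alternatives charge different terms of (10). Combining (14), (15) and (16), up to a negligible error,
$$\mathbb E\,\mathrm{Reg}\gtrsim\ell\varepsilon_0e^{-\delta}\ \mathbb E\Big[1_{\mathcal G}\big(e^{-x}1\{m'\le m\}+e^x1\{m'\ge m\}\big)\Big].$$
If $m'=m$, the inner sum is $e^{-x}+e^x\ge2$. Otherwise $m$ is an endpoint of its range, and the sum is $e-o(1)>2$. With (13), we get
$$\varepsilon(\ell,k)\gtrsim(1-O(\delta))\,\varepsilon_0.$$
A fixed small $\delta$ gives the bound $e^{-O(1+\chi)}\varepsilon_0$. When $\chi\to0$, letting $\delta\to0$ gives $(1-o(1))\varepsilon_0$. ∎

*Proof of Theorem 1.1.* Along a moderate sequence $\chi\sim d\ln k/(4k)$, so (b) and (c) follow from Theorems 2.4 and 2.9.

These two theorems also give a constant $C$ such that
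$$|\ln(\varepsilon(\ell,k)/\varepsilon_0)|\le C(1+d\ln k/k)\qquad\text{whenever } C\sqrt k\le d\le k/C.$$
Otherwise, counterexamples with $C\to\infty$ would form a moderate sequence that contradicts them. This proves (a) in that range. For $d>k/C$, part (a) follows from Theorems 2.3 and 2.8.

Finally, let $d<C\sqrt k$, so that $I=O(1)$. For large $k$, monotonicity in $k$ gives
$$\varepsilon(\ell,\ell+\lceil2C\sqrt\ell\,\rceil)\le\varepsilon(\ell,k)\le\varepsilon(\ell,\ell).$$
The left side is $\Omega(k^{-1/2})$ by the range already treated. The right side is $O(k^{-1/2})$ by [AKW14]. The finitely many remaining pairs have positive loss by Theorem 2.8. ∎

## 3 Implications to Mechanism Design

Ezra, Feldman and Nehama [EFN18, Section 4] turn any single-threshold algorithm into a truthful mechanism with the same welfare ratio. The mechanism gives tickets to the first $k$ buyers above the threshold. It then sells the $\ell$ items to the ticket holders by VCG, with the threshold as the reserve price.

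By Theorem 2.3, using the $\lfloor\tau^*\rfloor$-th highest sample as the threshold obtains a $1-4e^{-I}$ fraction of the optimal welfare. Conversely, every truthful single-sample mechanism that issues at most $k$ tickets online, and serves only ticket holders, defines an $\ell$-out-of-$k$ algorithm. By Theorem 2.8, no such mechanism improves on this loss by more than a factor polynomial in $k$, even with adaptive or personalized prices.
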